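\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\del}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{All Static Non-Abelian Sine-Gordon Solitons for Arbitrary Quark Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all static planar solutions of finite tension in the $U(N)$ chiral Lagrangian with an arbitrary non-singular mass matrix. They correspond one-to-one to $N$ by $N$ Hermitian matrices and are given in closed form. For distinct quark masses, the generic solution is a force-free, non-commuting superposition of $N$ kinks or anti-kinks and $N(N-1)/2$ neutral solitons. We obtain the tension, the winding number and the exact numbers of zero and negative modes of every solution. A solution is linearly stable if and only if it saturates the Bogomol'nyi bound. We also compute the moduli space metric of the stable multi-solitons.
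\end{abstract}

\maketitle

\section{Introduction}

The sine-Gordon kink \cite{Perring} is one of the few solitons whose profile, tension and fluctuations are all known exactly \cite{MantonSutcliffe}. When its phase is promoted to a unitary matrix, one obtains the $U(N)$ chiral Lagrangian with a mass term, whose kinks describe baryons in two-dimensional QCD \cite{Gepner,Date}. Nitta showed that, for equal quark masses, a kink embedded in one diagonal entry is a stable non-Abelian soliton with moduli ${\mathbb R}\times{\mathbb C}P^{N-1}$ \cite{Nitta}. Its effective theory was derived by Eto and Nitta \cite{EtoNitta}. Such solitons also appear as Josephson vortices between color superconductors \cite{Josephson}, and as the constituents of soliton lattices in rotating baryonic matter \cite{ENN}. In the latter work it was noted, for two degenerate flavors, that the distance between an up and a down soliton is a modulus when the anomaly is absent and the decay constants are equal.

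The static solutions of Refs.~\cite{Nitta,EtoNitta,ENN} are diagonal in a fixed flavor basis. To our knowledge it has not been determined which other solutions exist, or which of them are stable. For unequal masses the problem does not reduce to the eigenvalues of the field.

The static equation describes a generalized top in a linear potential. Systems of this type have Lax pairs \cite{RSTS}, and the generic motions of the related Neumann systems on Grassmannians have been linearized \cite{FJ}. Solitons, however, are separatrices and lie on singular level sets of the integrals. For the $S^2$ sigma model with two different masses, the separatrices and their stability were found by separation of variables \cite{AGM}.

In this paper, we solve the problem for every $N$ and all positive masses. Let $m_1<\cdots<m_n$ be the distinct mass parameters, with multiplicities $N_1,\dots,N_n$, and put
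\begin{equation}
\mu_{ab}=\sqrt{\frac{m_a^2+m_b^2}{2}},\qquad \nu_a=\sum_{c<a}N_c .
\end{equation}
The $\mu_{ab}$ are the meson masses. For a Hermitian $N\times N$ matrix $A$, let $A_{ab}$ be its $N_a\times N_b$ blocks and $r_{ab}={\rm rank}\,A_{ab}$. Let $p_a$ and $q_a$ be the numbers of positive and negative eigenvalues of $A_{aa}$. We prove the following.
\begin{enumerate}
\item[(i)] Every static solution of finite tension is the field $U_A(x)$ in Eq.~(\ref{eq:sol}) for exactly one Hermitian matrix $A$, and every $A$ occurs.
\item[(ii)] Its tension and winding number are
\begin{equation}
T=8\sum_{a,b}\mu_{ab}\,r_{ab},\qquad Q=\sum_a(p_a-q_a). \label{eq:TQ}
\end{equation}
\item[(iii)] The numbers of its real normalizable zero modes and negative modes are
\begin{align}
n_0&=\sum_{a,b}r_{ab}(N_a+N_b-r_{ab}), \label{eq:null}\\
n_-&=2\sum_a\big[p_aq_a+\nu_a(p_a+q_a)\big]+\sum_{a<b}r_{ab}\,(r_{ab}+2\nu_a+2\nu_b). \label{eq:index}
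\end{align}
\end{enumerate}
The soliton of Ref.~\cite{Nitta} is the case $n=1$, ${\rm rank}\,A=1$.

The construction uses Cauchy matrices obeying a Sylvester equation. This is a known device for sine-Gordon multi-solitons \cite{ADM,DKM}, and the new ingredient is a choice of data that incorporates the mass matrix. For equal masses our formula reduces to the square of a Cayley transform, which is known to integrate gradient flows on $U(N)$ \cite{DV}. Completeness is shown by matching the behavior at $x\to-\infty$, as was recently done for coupled cubic Schr\"odinger equations \cite{GLW}.

In Sec.~\ref{sec:model} we introduce the model and its Bogomol'nyi bound. Statements (i) and (ii) are proved in Sec.~\ref{sec:sol}, and (iii) in Sec.~\ref{sec:stab}. Sec.~\ref{sec:BPS} treats the stable solitons and their effective theory, and Sec.~\ref{sec:sum} contains a summary and open problems.

\section{The chiral Lagrangian with general masses}\label{sec:model}

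\subsection{The model}

For $U\in U(N)$ we take
\begin{equation}
{\cal L}=\frac12\tr\del_\mu U^\dagger\del^\mu U-\frac12\tr M(2-U-U^\dagger),\qquad
M={\rm diag}(m_1^2{\bf 1}_{N_1},\dots,m_n^2{\bf 1}_{N_n}),
\end{equation}
with $m_1>0$. As in Ref.~\cite{Nitta}, the anomaly term is neglected. Any invertible complex mass matrix can therefore be brought to this form by a chiral rotation.

We consider static fields depending on one coordinate $x$, and write a prime for $\del_x$. The tension is
\begin{equation}
T=\frac12\int dx\,\big[\tr U'^\dagger U'+\tr M(1-U)^\dagger(1-U)\big]. \label{eq:T}
\end{equation}
If $T$ is finite, then $U\to1$ as $x\to\pm\infty$, and $Q=\frac1{2\pi}[\arg\det U]_{-\infty}^{+\infty}$ is an integer. The equation of motion is
\begin{equation}
(U^\dagger U')'=\frac12(MU-U^\dagger M). \label{eq:eom}
\end{equation}
The difference of the two terms in the integrand of Eq.~(\ref{eq:T}) is a first integral. It must vanish when $T$ is finite, so $U'\to0$ at both ends.

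\subsection{The Bogomol'nyi bound}

Let $j=-iU^\dagger U'$ and $h=\sqrt{2-U-U^\dagger}$. Using $M\geq m_1^2$ and completing the square as in Ref.~\cite{Nitta}, we have $T\geq m_1|\int dx\,\tr hj|$.

The function $2|\sin(\theta/2)|$ has an absolutely convergent Fourier series with mean $4/\pi$. Moreover $\tr j=(\arg\det U)'$, and $\tr U^kj=(\tr U^k)'/(ik)$ for $k\neq0$. Only the mean therefore contributes to the integral, and
\begin{equation}
T\geq 8m_1|Q| . \label{eq:bound}
\end{equation}
In every sector this bound is approached by $|Q|$ widely separated kinks, or anti-kinks, of the lightest flavor.

\section{The general solution}\label{sec:sol}

\subsection{The moduli matrix}

Given a Hermitian matrix $A$, which we call the moduli matrix, define $A(x)$ by $A(x)_{ab}=e^{\mu_{ab}x}A_{ab}$. Introduce the auxiliary space
\begin{equation}
\cK=\bigoplus_{a,b=1}^n\cK_{ab},\qquad \cK_{ab}={\mathbb C}^{N_a},
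\end{equation}
and the following operators.
\begin{itemize}
\item $\Omega$ and $\hat M$ act on $\cK_{ab}$ as the numbers $\mu_{ab}$ and $m_a^2$.
\item $V:\cK\to{\mathbb C}^N$ maps each $\cK_{ab}$ identically onto the $a$-th flavor block.
\item $G$ has the block ${\bf 1}_{N_a}/(\mu_{ab}+\mu_{ac})$ from $\cK_{ac}$ to $\cK_{ab}$, and no other blocks.
\item $\cA(x)$ has the block $2\mu_{ab}A(x)_{ab}$ from $\cK_{ba}$ to $\cK_{ab}$, and no other blocks.
\end{itemize}
For fixed $a$, the matrix $1/(\mu_{ab}+\mu_{ac})$ is the Gram matrix of the independent functions $e^{-\mu_{ab}t}$ on $t>0$. Hence $G>0$. The definitions give
\begin{equation}
\Omega G+G\Omega=V^\dagger V,\qquad MV=V\hat M,\qquad [\hat M,\Omega]=[\hat M,G]=0. \label{eq:alg1}
\end{equation}
We claim that the general solution is
\begin{equation}
\boxed{\;U_A(x)=1-2\,\del_x\big[V\Omega^{-1}R(x)\,\Omega^{-1}V^\dagger\big],\qquad
R=-i\cA\,(1-iG\cA)^{-1}.\;} \label{eq:sol}
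\end{equation}
The matrix $G\cA$ is similar to the Hermitian matrix $G^{1/2}\cA G^{1/2}$, so the inverse always exists. Thus $U_A(x)$ is real analytic in $x$ and $A$, and
\begin{equation}
U_A(x)=1+4iA(x)+O(|A(x)|^2),\qquad U_A(x+t)=U_{A(t)}(x). \label{eq:flow}
\end{equation}

The range $\cK_A$ of $\cA(x)$ is the direct sum of the ranges of the $A_{ab}$. It does not depend on $x$ and is invariant under $\Omega$ and $\hat M$. In the next two subsections we restrict $V$, $\Omega$ and $\hat M$ to $\cK_A$ and replace $G$ by its compression to $\cK_A$. This preserves $G>0$ and Eq.~(\ref{eq:alg1}). On $\cK_A$ the Hermitian matrix $\Xi=\cA^{-1}$ exists and obeys
\begin{equation}
[\Xi,\Omega]=0,\qquad \Xi'=-\Omega\Xi,\qquad \hat M\Xi+\Xi\hat M=2\Omega^2\Xi. \label{eq:alg2}
\end{equation}
The last relation is $m_a^2+m_b^2=2\mu_{ab}^2$. The matrix $R$ vanishes on $\cK_A^\perp$, while on $\cK_A$
\begin{equation}
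R=D^{-1},\qquad D=G+i\Xi .
\end{equation}

\subsection{The equation of motion}

Equations~(\ref{eq:alg1}) and (\ref{eq:alg2}) imply
\begin{equation}
V^\dagger V=\Omega D+D^\dagger\Omega=\Omega D+D\Omega+2D'. \label{eq:VV}
\end{equation}
Consequently
\begin{equation}
R^\dagger V^\dagger VR=R^\dagger\Omega+\Omega R,\qquad
R'=iR\Omega\Xi R=\frac12(R\Omega+\Omega R-RV^\dagger VR). \label{eq:ric}
\end{equation}
Define
\begin{equation}
W_+=1-VR\Omega^{-1}V^\dagger,\qquad W_-=1-VR^\dagger\Omega^{-1}V^\dagger,\qquad C=VRV^\dagger .
\end{equation}
The replacement $\Xi\to-\Xi$ preserves Eq.~(\ref{eq:alg2}) and exchanges $R\leftrightarrow R^\dagger$ and $W_+\leftrightarrow W_-$. Multiplying out and using Eq.~(\ref{eq:ric}), we get
\begin{equation}
W_\pm^\dagger W_\pm=1,\qquad W_-^\dagger W_+=1-2V\Omega^{-1}R'\Omega^{-1}V^\dagger=U_A .
\end{equation}
In particular $U_A$ is unitary.

Next, Eq.~(\ref{eq:VV}) gives $R^\dagger V^\dagger W_+=-\Omega R\Omega^{-1}V^\dagger$. Hence $W_+'=-iVR\Xi\Omega R\Omega^{-1}V^\dagger$ can be written as $iVR\Xi R^\dagger V^\dagger W_+$. Since $R^\dagger-R=2iR\Xi R^\dagger$, this means
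\begin{equation}
W_\pm'=\pm BW_\pm,\qquad B=\frac12(C^\dagger-C). \label{eq:B}
\end{equation}

The mass matrix enters through the product
\begin{equation}
W_+MW_-^\dagger=M-VR\big[\Omega^{-1}\hat MD+D\hat M\Omega^{-1}-\Omega^{-1}\hat MV^\dagger V\Omega^{-1}\big]RV^\dagger .
\end{equation}
In the bracket, the terms containing $G$ cancel by Eq.~(\ref{eq:alg1}). The remainder is $i\Omega^{-1}(\hat M\Xi+\Xi\hat M)=2i\Omega\Xi$. Therefore
\begin{equation}
W_+MW_-^\dagger=M-2C',\qquad 4B'=W_+MW_-^\dagger-W_-MW_+^\dagger . \label{eq:WMW}
\end{equation}
By Eq.~(\ref{eq:B}) we have $U_A^\dagger U_A'=2W_+^\dagger BW_+$. Since $B$ is anti-Hermitian,
\begin{equation}
(U_A^\dagger U_A')'=2W_+^\dagger B'W_+=\frac12(MU_A-U_A^\dagger M),
\end{equation}
which is Eq.~(\ref{eq:eom}).

\subsection{Tension and winding number}

We have $R\to0$ as $x\to-\infty$ and $R\to G^{-1}$ as $x\to+\infty$. Both limits are approached exponentially, together with the derivatives. So $U_A\to1$ at both ends and $T$ is finite. The two terms in Eq.~(\ref{eq:T}) are then equal, and
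\begin{align}
T&=2\,{\rm Re}\int dx\,\tr M(1-U_A)
=4\,\tr\big[\hat M\Omega^{-1}G^{-1}\Omega^{-1}(\Omega G+G\Omega)\big]\nonumber\\
&=8\,\tr\hat M\Omega^{-1}=8\sum_{a,b}r_{ab}\frac{m_a^2}{\mu_{ab}} .
\end{align}
Symmetrizing with $r_{ab}=r_{ba}$ gives the tension in Eq.~(\ref{eq:TQ}).

By Eq.~(\ref{eq:VV}), $\det W_+=\det(1-R\Omega^{-1}V^\dagger V)=\det(-D^\dagger)/\det D$. Thus
\begin{equation}
\det U_A=\left(\frac{\det D^\dagger}{\det D}\right)^2=\prod_k\left(\frac{1-i\lambda_k}{1+i\lambda_k}\right)^2,
\end{equation}
where the $\lambda_k(x)$ are the eigenvalues of $G^{-1/2}\Xi G^{-1/2}$. Each of them runs from $\pm\infty$ to $0$ without changing sign, and contributes $\pm1$ to $Q$. Hence $Q$ is the signature of $\cA$. A pair of off-diagonal blocks has signature zero, and (ii) follows.

\subsection{Completeness}

Regard Eq.~(\ref{eq:eom}) as a flow on the phase space of $(U,U')$. The vacuum is a hyperbolic fixed point with exponents $\pm\mu_{ab}$. By the unstable manifold theorem \cite{Teschl}, the nearby points whose backward orbits stay near it form a smooth $N^2$-dimensional manifold ${\cal W}$, tangent to the growing linear modes.

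Consider the map $\Phi(A)=(U_A(0),U_A'(0))$. By Eq.~(\ref{eq:flow}), it sends small $A$ into ${\cal W}$. Its differential at $A=0$ is $\delta A_{ab}\mapsto4i(\delta A_{ab},\mu_{ab}\delta A_{ab})$, which is an isomorphism onto the tangent space of ${\cal W}$. So $\Phi$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of the vacuum in ${\cal W}$.

Any solution of finite tension tends to the vacuum as $x\to-\infty$, and so enters this neighborhood. It is therefore a translate of some $U_A$, which by Eq.~(\ref{eq:flow}) is again of the form (\ref{eq:sol}). Finally, if $U_A=U_{\tilde A}$, then $\Phi(A(t))=\Phi(\tilde A(t))$ for all $t$. Taking $t$ sufficiently negative gives $A=\tilde A$. This proves (i).

\subsection{Examples}

Suppose that only one exponent $\mu$ occurs in $A(x)$. Then $V^\dagger V=2\mu G$ on $\cK_A$, and $V\cA V^\dagger=2\mu A(x)$. It follows that
\begin{equation}
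C=\frac{-2i\mu A(x)}{1-iA(x)},\qquad U_A=\left(\frac{1+iA(x)}{1-iA(x)}\right)^2=\exp\big(4i\arctan(e^{\mu x}A)\big). \label{eq:single}
\end{equation}
For equal masses this is the general solution. It consists of kinks and anti-kinks with mutually orthogonal orientations at arbitrary positions.

For unequal masses, a single entry of $A_{aa}$ gives a kink or anti-kink of tension $8m_a$. A single entry of $A_{ab}$ with $a<b$, together with its conjugate, gives a neutral soliton of tension $16\mu_{ab}$ that winds once around a great circle of an $SU(2)$ subgroup. Equation~(\ref{eq:sol}) superposes all of these.

For instance, take $N=2$ and $m_1<m_2$. Write $\mu=\mu_{12}$, $a_k=A_{kk}e^{m_kx}$, $c=A_{12}e^{\mu x}$ and $\rho_k=(m_k-\mu)/(m_k+\mu)$. Then
\begin{gather}
\tau\equiv\det(1-iG\cA)=(1-ia_1)(1-ia_2)+|c|^2(1-i\rho_1^2a_1)(1-i\rho_2^2a_2),\\
\det U_A=\left(\frac{\tau^*}{\tau}\right)^2,\qquad
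(U_A)_{12}=\frac{4i}{\mu}\,\del_x\frac{c\,(1-i\rho_1a_1)(1-i\rho_2a_2)}{\tau}.
\end{gather}
When $a_1a_2c\neq0$, the tension is $8(m_1+m_2+2\mu)$ for all values of the four moduli.

\section{Stability}\label{sec:stab}

\subsection{The fluctuation operator}

We write $U=W_-^\dagger gW_+$ with $g=e^{i\xi}$ and $\xi$ Hermitian. Then $U'=W_-^\dagger(g'+Bg+gB)W_+$. The cross term in $\tr U'^\dagger U'$ is $-2\,{\rm Re}\,\tr B(g'g^\dagger+g^\dagger g')$, which has no part quadratic in $\xi$. Expanding the other terms and using Eq.~(\ref{eq:WMW}), we find the second-order tension $\frac12\int dx\,\tr\xi\cH\xi$ with
\begin{equation}
\cH\xi=-\xi''+[B,[B,\xi]]+\frac12\big\{M-(C+C^\dagger)',\,\xi\big\}. \label{eq:H}
\end{equation}
Small fluctuations obey $\del_t^2\xi+\cH\xi=0$. The potential in $\cH$ tends to $\frac12\{M,\cdot\}$ at both ends, so the essential spectrum is $[m_1^2,\infty)$.

We shall use the following algebraic fact twice. Let $\cK_1$ and $\cK_0$ be orthogonal subspaces of $\cK$, invariant under $\Omega$ and $\hat M$, with $\Omega=\mu$ on $\cK_0$. On $\cK_1\oplus\cK_0$, with subscripts denoting blocks, put
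\begin{equation}
Z=\begin{pmatrix}-G_{11}^{-1}G_{10}\\ 1\end{pmatrix},\qquad
\tilde G=G_{00}-G_{01}G_{11}^{-1}G_{10}>0 .
\end{equation}
The matrix $GZ$ has blocks $(0,\tilde G)$. Therefore Eq.~(\ref{eq:alg1}) gives
\begin{equation}
(VZ)^\dagger VZ=\mu^2(V\Omega^{-1}Z)^\dagger V\Omega^{-1}Z=2\mu\tilde G,\qquad MVZ=VZ\hat M. \label{eq:schur}
\end{equation}
In particular, $VZ$ and $V\Omega^{-1}Z$ are injective.

\subsection{Zero modes}

The solutions of $\cH\xi=0$ for which $\xi,\xi'\to0$ at $x\to-\infty$ have vanishing mutual Wronskians. They thus form a space of dimension at most $N^2$. The variations $\delta U_A$ with respect to $A$ provide $N^2$ independent ones, by Eq.~(\ref{eq:flow}). Every zero mode is therefore such a variation.

Let ${\cal S}$ be the manifold of moduli matrices with the same $p_a$, $q_a$ and $r_{ab}$ as $A$. It is connected, and its dimension is the right-hand side of Eq.~(\ref{eq:null}). Along ${\cal S}$, the space $\cK_A$ varies smoothly. The expression $R=(G+i\Xi)^{-1}$ then shows that a variation tangent to ${\cal S}$ decays exponentially at $x\to+\infty$ as well.

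Any $\delta A$ is the sum of a tangent part and a part for which $\delta\cA$ is supported on $\cK_A^\perp$. Consider a non-zero variation of the second kind. On the full space $\cK$, Eq.~(\ref{eq:sol}) gives
\begin{equation}
\delta R=-i(1-RG)\,\delta\cA\,(1-GR).
\end{equation}
Let $\mu$ be the largest exponent in $\delta\cA(x)$, and let $Y\neq0$ be its coefficient. Take $\cK_1=\cK_A$, and let $\cK_0$ be the $\Omega=\mu$ eigenspace in $\cK_A^\perp$. As $x\to+\infty$, we have $R'\to0$, and $1-RG$ tends to $Z$ on $\cK_0$. Hence
\begin{equation}
\delta U_A=2i\mu e^{\mu x}\big[(V\Omega^{-1}Z)\,Y\,(V\Omega^{-1}Z)^\dagger+o(1)\big].
\end{equation}
This diverges, because $V\Omega^{-1}Z$ is injective. The zero modes are thus exactly the tangent vectors of ${\cal S}$, which proves Eq.~(\ref{eq:null}).

On ${\cal S}$, the potential in $\cH$ depends continuously on $A$ in the supremum norm. The dimension of the kernel is constant, so no eigenvalue can cross zero. It follows that $n_-$ is constant on ${\cal S}$, and we may compute it at any convenient point.

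\subsection{Negative modes of a single block}

Let $A$ contain only $A_{aa}$, or only $A_{ab}$ and $A_{ba}$, and let $\mu$ be its exponent. Within ${\cal S}$ we may choose $A=\Sigma$ with eigenvalues $0,\pm1$. Put $s={\rm sech}\,\mu x$. Equation~(\ref{eq:single}) gives $B=i\mu s\Sigma$ and $(C+C^\dagger)'=2\mu^2s^2\Sigma^2$, so that
\begin{equation}
\cH\xi=-\xi''+\frac12\{M,\xi\}-2\mu^2s^2(\Sigma^2\xi+\xi\Sigma^2-\Sigma\xi\Sigma).
\end{equation}
We need the P\"oschl--Teller operators $H_k=-\del_x^2+\mu^2-k\mu^2s^2$ for $k=2,6$. The only bound state of $H_2$ is the zero mode $s$. The bound states of $H_6$ are $s^2$, with eigenvalue $-3\mu^2$, and the zero mode $s'$.

Call a flavor active if it lies in the range of $\Sigma$, and a spectator otherwise. Entries of $\xi$ between two spectators are free and have no negative modes. An entry between an active flavor of mass $m_e$ and a spectator of mass $m_c$ is governed by $H_2+\mu_{ec}^2-\mu^2$. It has one complex negative mode if $\mu_{ec}<\mu$, and none otherwise.

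{\it Diagonal block.} Here $\mu=m_a$, and $\Sigma$ is diagonal with $p_a$ entries $+1$ and $q_a$ entries $-1$. Entries of $\xi$ between active flavors are governed by $H_2$ for equal signs and by $H_6$ for opposite signs. This gives $2p_aq_a$ real negative modes. Each active flavor also has $\nu_a$ lighter spectators. Hence
\begin{equation}
n_-=2p_aq_a+2\nu_a(p_a+q_a). \label{eq:indI}
\end{equation}

{\it Off-diagonal block.} Let $a<b$, $r=r_{ab}$ and $\Delta=(m_b^2-m_a^2)/2$. On the active flavors we take $\Sigma={\bf 1}_r\otimes\sigma_1$, and we have $M=\mu^2-\Delta\sigma_3$. Expand the active part of $\xi$ as $\sum_{\alpha=0}^3\xi_\alpha\otimes\sigma_\alpha$, with $\sigma_0={\bf 1}_2$. Each of the $r^2$ real components of $\xi_1$, of $\xi_2$ and of $(\xi_0,\xi_3)$ is governed respectively by
\begin{equation}
H_2,\qquad H_6,\qquad H_\Delta=\begin{pmatrix}H_2&-\Delta\\-\Delta&H_6\end{pmatrix}.
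\end{equation}
Apply Eq.~(\ref{eq:null}) to $N=2$, $r=1$. There are exactly two zero modes, and they belong to the first two operators. So $H_\Delta$ has no kernel for $0<\Delta<\mu^2$. Its essential spectrum starts at $\mu^2-\Delta>0$, and its number of negative modes is therefore constant on this interval.

We count them for small $\Delta$. At $\Delta=0$ there is one negative mode, one even zero mode $(s,0)$ and one odd zero mode $(0,s')$. Parity is conserved, and the first-order shifts vanish. Using $H_6(xs)'=-2\mu^2s$, the second-order shifts are
\begin{equation}
-\Delta^2\frac{\langle s,H_6^{-1}s\rangle}{\langle s,s\rangle}=\frac{\Delta^2}{4\mu^2}>0,\qquad
-\Delta^2\frac{\langle s',H_2^{-1}s'\rangle}{\langle s',s'\rangle}<0 .
\end{equation}
The second sign holds because $H_2$ is positive definite on odd functions. Thus $H_\Delta$ has two negative modes, and the active part contributes $3r^2$ in total.

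An active flavor of mass $m_a$ has a negative mode with each of the $\nu_b-r$ spectators lighter than $m_b$. An active flavor of mass $m_b$ has one with each of the $\nu_a$ spectators lighter than $m_a$. Hence
\begin{equation}
n_-=3r^2+2r(\nu_b-r)+2r\nu_a=r(r+2\nu_a+2\nu_b). \label{eq:indII}
\end{equation}

\subsection{Negative modes of the general solution}

It remains to show that $n_-$ is additive over blocks. Label the non-zero blocks with $a\leq b$ by $k=1,2,\dots$, and let $\mu_k$ be their exponents. Multiply the $k$-th block and its conjugate by $e^{-\mu_kk\ell}$ with $\ell$ large. This keeps $A$ in ${\cal S}$, and gives
\begin{equation}
\Xi=\bigoplus_k\Xi_k,\qquad \Xi_k=e^{-\mu_k(x-k\ell)}\,\Xi_k^0,
\end{equation}
with fixed matrices $\Xi_k^0$.

Cover the line by the windows $|x-k\ell|\leq2\ell/3$, extending the first and the last to infinity. In the $k$-th window, both $\Xi_j$ for $j<k$ and $\Xi_j^{-1}$ for $j>k$ are $O(\epsilon)$, where $\epsilon=e^{-m_1\ell/3}$. Let $\cK_1$ be the sum of the spaces with $j<k$, and $\cK_0$ the $k$-th space. The inverse of any compression of $G$ plus $i$ times a Hermitian matrix has norm at most $\|G^{-1}\|$. Block inversion therefore gives, uniformly in the window,
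\begin{equation}
R=G_{11}^{-1}+Z(\tilde G+i\Xi_k)^{-1}Z^\dagger+O(\epsilon).
\end{equation}
The leading part is $(G+i\Xi_k)^{-1}$ on $\cK_1\oplus\cK_0$. Like $R$, it obeys the Riccati equation in Eq.~(\ref{eq:ric}), so the same estimate holds for the derivatives.

The term $G_{11}^{-1}$ adds a constant Hermitian matrix to $C$, which drops out of Eqs.~(\ref{eq:B}) and (\ref{eq:H}). By Eq.~(\ref{eq:schur}), the next term contributes
\begin{equation}
VZ(\tilde G+i\Xi_k)^{-1}Z^\dagger V^\dagger=\frac{-2i\mu_k\hat A}{1-i\hat A},\qquad
\hat A=\frac{1}{2\mu_k}VZ\,\Xi_k^{-1}Z^\dagger V^\dagger .
\end{equation}
The map $VZ$ is injective and intertwines $\hat M$ with $M$. So $\hat A$ occupies the same block as the $k$-th part of $A$, and has the same rank and signature. Comparing with Eq.~(\ref{eq:single}), we see that in the window $\cH$ differs by $O(\epsilon)$ from a translate of a fixed single-block operator $\cH_k$.

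Let $\lambda<m_1^2$ not be an eigenvalue of any $\cH_k$. For large $\ell$, the number of eigenvalues of $\cH$ below $\lambda$ is the sum of the corresponding numbers for the $\cH_k$. It is at least this sum, because the eigenfunctions of $\cH_k$, cut off to their windows, can be used as trial functions. For the converse, choose functions $\chi_k$ supported in the windows, with $\sum_k\chi_k^2=1$ and $\chi_k'=O(1/\ell)$. The localization formula \cite{CFKS} reads
\begin{equation}
\langle\xi,\cH\xi\rangle=\sum_k\langle\chi_k\xi,\cH\chi_k\xi\rangle-\sum_k\|\chi_k'\xi\|^2 .
\end{equation}
For large $\ell$, it shows that $\langle\xi,\cH\xi\rangle\geq\lambda\|\xi\|^2$ whenever each $\chi_k\xi$ is orthogonal to the eigenfunctions of $\cH_k$ below $\lambda$.

Now take $\lambda=\pm\eta$, with $\eta$ so small that no $\cH_k$ has a non-zero eigenvalue in $[-\eta,\eta]$. Then $\cH$ has $\sum_kn_-(\cH_k)$ eigenvalues below $-\eta$, and $\sum_kn_0(\cH_k)$ eigenvalues in $[-\eta,\eta)$. Equation~(\ref{eq:null}) is additive over blocks, so the latter eigenvalues are all exactly zero. Thus $n_-$ is the sum of Eqs.~(\ref{eq:indI}) and (\ref{eq:indII}) over the blocks. This proves Eq.~(\ref{eq:index}) and completes (iii).

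\section{Stable multi-solitons}\label{sec:BPS}

\subsection{The moduli space}

By Eq.~(\ref{eq:index}), $n_-=0$ if and only if $A_{11}$ is semi-definite and all other blocks vanish. By Eq.~(\ref{eq:TQ}), this is also the condition for $T=8m_1|Q|$. Hence every linearly stable solution is a global minimizer in its sector, and there are no metastable ones.

Static solutions exist exactly for $|Q|\leq N$, and stable ones exactly for $|Q|\leq N_1$. For $|Q|>N_1$ the infimum (\ref{eq:bound}) is not attained. The moduli space of stable solitons with $Q=k>0$ is
\begin{equation}
{\cal M}_k=\{A_{11}\geq0,\ {\rm rank}\,A_{11}=k\},\qquad \dim_{\mathbb R}{\cal M}_k=k(2N_1-k).
\end{equation}
It is a bundle over the Grassmannian of $k$-planes in ${\mathbb C}^{N_1}$, with fiber $GL(k,{\mathbb C})/U(k)$. In particular ${\cal M}_1={\mathbb R}\times{\mathbb C}P^{N_1-1}$. A Hermitian matrix of positions also occurs for domain walls with degenerate masses in supersymmetric gauge theories \cite{Clouds}.

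For three flavors with $m_u=m_d<m_s$, the stable solitons have $|Q|=1$ or $2$. The strange kink has four negative modes, and the neutral soliton built from kaons has five. For three distinct masses, only the kink and anti-kink of the lightest flavor are stable.

\subsection{The effective theory}

Put $m=m_1$ and $A_{11}=O\,{\rm diag}(e^{-mX_1},\dots,e^{-mX_k},0,\dots,0)\,O^\dagger$ with $O\in U(N_1)$. The eigenvalues of $U_A$ are $u_i=\exp(4i\arctan e^{m(x-X_i)})$ for $i\leq k$, and $u_i=1$ otherwise.

In the moduli approximation \cite{Manton}, we let $X_i$ and $O$ depend on the world-volume coordinates and integrate the kinetic term over $x$. With $\omega_\alpha=O^\dagger\del_\alpha O$, this gives
\begin{equation}
{\cal L}_{\rm eff}=4m\sum_{i=1}^k\del_\alpha X_i\del^\alpha X_i+\sum_{i<j}f_{ij}\,(\omega_\alpha)_{ij}^*(\omega^\alpha)_{ij},\qquad
f_{ij}=\int dx\,|u_i-u_j|^2 .
\end{equation}
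We have $f_{ij}=8/m$ for $i\leq k<j$, and $f_{ij}=0$ for $k<i<j$.

For $i<j\leq k$, let $y=m|X_i-X_j|$, $\sigma=\sinh^2(y/2)$ and $z=m[x-(X_i+X_j)/2]$. Then
\begin{equation}
|u_i-u_j|^2=\frac{16\sigma\cosh^2z}{(\cosh^2z+\sigma)^2}=16\sigma\,\del_\sigma\frac{\sigma}{\cosh^2z+\sigma},\qquad
\int\frac{\sigma\,dz}{\cosh^2z+\sigma}=y\tanh\frac y2 ,
\end{equation}
and therefore
\begin{equation}
f_{ij}=\frac{16}{m}\tanh\frac y2\;\frac{d}{dy}\left(y\tanh\frac y2\right).
\end{equation}
For $k=1$ we recover the result of Ref.~\cite{EtoNitta}. For $y\to\infty$, $f_{ij}\to16/m$, which is the sum of two single-soliton values. For $y\to0$, $f_{ij}\simeq8y^2/m$, as required for a smooth metric at coincident positions.

\section{Summary and Discussion}\label{sec:sum}

We have shown that the static solitons of the $U(N)$ chiral Lagrangian with any positive masses are parametrized by one Hermitian matrix, and we have given them explicitly. The ranks and signatures of its blocks determine the tension, the winding number, and the numbers of zero and negative modes. The stable solitons are exactly those which saturate the Bogomol'nyi bound, and their moduli space metric is elementary.

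The classification passes to other target spaces by restriction. Equation~(\ref{eq:sol}) gives $U_A^T=U_{A^T}$ and $U_A^*=U_{-A^*}$, and both operations are symmetries of the model. So real symmetric $A$ give all solitons of the $U(N)/O(N)$ model, and imaginary antisymmetric $A$ give all solitons of the $SO(N)$ model. Their negative modes require a separate count, since fewer fluctuations are available.

Several questions remain open. The anomaly term, or a different decay constant for the singlet, produces forces between the constituents \cite{ENN}. The families found here are the natural starting point for computing these forces at unequal masses. Periodic solutions and the quadratic mass term of Ref.~\cite{Nitta} are not covered by our analysis. Finally, our results concern the static equation, and do not decide whether the time-dependent model is integrable, as was suggested in Ref.~\cite{Nitta}.

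\end{document}
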